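\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\begin{center}
{\bf Ionization and Perpetual Binding in Classical Off-Shell Electrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Classical off-shell electrodynamics is compared with Maxwell theory by spreading the source along its worldline, with an exponential distribution of width $\lambda$. The comparison has rested on scattering and on the range of the static potential, which give the estimate $\lambda>10^4$ seconds. We determine the motion of a test event in the field of a fixed source for all time, when $\lambda$ is large, for a general distribution and both signatures. Scattering converges to a Coulomb limit at the sharp rate $\lambda^{-1}\ln\lambda$, with an explicit shift of the mass. Bound motion is decided by the shape of the distribution. If it has a single peak, almost every bound initial condition leads to ionization. For the exponential distribution, a slow orbit of speed $v$ expands as $\cosh(v\tau/c\lambda)$, and the survival of a Bohr orbit over the age of the Earth requires $\lambda>10^{14}$ seconds. If the distribution has a local minimum, an open set of initial conditions remains bound forever. We construct such a distribution from a positive local field kernel of sixth order, and show that no lower order suffices.
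\end{abstract}

\section{Introduction}

In 1941, Stueckelberg \cite{St} described a worldline as the history of an event $x^\mu(\tau)$ evolving with an invariant parameter, and Horwitz and Piron \cite{HP} later developed this idea into a canonical mechanics of many bodies. The four components of the velocity are independent, so the mass can change under interaction. Sa'ad, Horwitz, and Arshansky \cite{SHA} obtained the associated gauge theory, known as off-shell or pre-Maxwell electrodynamics, which has five $\tau$-dependent potentials $a^\alpha$, $\alpha=0,1,2,3,5$.

Following \cite{speeds}, we write $x^5=c_5\tau$ and lower indices with ${\rm diag}(-1,1,1,1,\sigma)$, where $\sigma=\pm1$. We set the speed of light $c$ and the mass parameter $M$ of the test event equal to 1. The Lagrangian of the event and its mass $m$ are given by
\begin{equation}
\mathcal{L}=\tfrac12\dot x^\mu\dot x_\mu+e_0\,\dot x^\alpha a_\alpha\ ,
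\qquad m^2=-\dot x^\mu\dot x_\mu\ ,
\label{lag}
\end{equation}
where $e_0=\lambda e$ and $\lambda$ is a time. In the Lorenz gauge the potentials obey
\begin{equation}
\left(\partial_\mu\partial^\mu+\sigma c_5^{-2}\partial_\tau^2\right)a^\alpha=-e\,j^\alpha\ .
\label{wave}
\end{equation}

Land \cite{L97} found that a sharply localized source gives an unacceptable account of Coulomb scattering. He replaced its current by
\begin{equation}
j^\alpha_\varphi(x,\tau)=\int ds\,\varphi(s)\,j^\alpha(x,\tau-s)\ ,
\qquad \int ds\,\varphi(s)=1\ ,
\end{equation}
which has the same Maxwell current $\int d\tau\,j^\mu$, and chose
\begin{equation}
\varphi(s)=\frac{1}{2\lambda}\,e^{-|s|/\lambda}\ .
\label{laplace}
\end{equation}
An event with $t=\tau$ then sees a Yukawa potential of range $\lambda$. Numerical scattering trajectories agreed with those of Maxwell theory for $\lambda>10^{-6}$ seconds, and the limit on the photon mass suggested $\lambda\simeq1$ second.

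The distribution (\ref{laplace}) has since become standard. It was derived from a field action containing the kernel $1+\lambda^2\kappa^2$, where $\kappa$ is the frequency conjugate to $\tau$ \cite{kinetic}. It was also carried over to general $c_5$ and both signatures \cite{speeds}, and given a statistical interpretation \cite{ensemble}. The last of these papers notes that a fixed offset between $t$ and $\tau$ weakens the force. The exact fields of a sharp, uniformly moving source were found by Aharonovich and Horwitz \cite{AH}. The strongest estimate we know of is $\lambda>10^4$ seconds, again from the photon mass \cite{mass}. Bound states have been constructed for invariant action-at-a-distance potentials \cite{HP,bound}, but we know of no treatment of long-time bound motion in the field of the distributed source.

The offset $t-\tau$ is a dynamical variable, and its evolution is the subject of this paper. As in \cite{L97}, we hold the source fixed and neglect the field of the test event. In Section 2 we obtain the potential and the equations of motion. In Section 3 we prove that scattering has a Coulomb limit, uniformly in time, and find the leading change of mass. In Section 4 we show that every distribution with a single peak, including (\ref{laplace}), ionizes almost all bound orbits. This raises the estimate of $\lambda$ by ten orders of magnitude. In Section 5 we show that a distribution with a local minimum binds forever, and give an example. The tools are averaging and Arnold's method for perpetual adiabatic invariants \cite{Arnold,AKN}.

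\section{The Coulomb Problem}

Let the source move along the time axis as $X=(\tau,\vec 0)$, and put
\begin{equation}
R=|\vec x|\ ,\qquad s=t-\tau\ ,\qquad \eps=1/\lambda\ ,\qquad y=\eps s\ ,\qquad \rho=\eps R\ .
\end{equation}
The distributed current has the form
\begin{equation}
j^0_\varphi=\frac{1}{2\lambda}f(y)\,\delta^3(\vec x)\ ,\qquad
\vec j_\varphi=0\ ,\qquad j^5_\varphi=c_5\,j^0_\varphi\ ,
\end{equation}
with $\int f\,dy=2$. We admit any profile $f$ which is positive, continuous, and real-analytic for $y\neq0$, has one-sided limits of $f'$ at $0$, and satisfies
\begin{equation}
f(y)<f(0)\ ,\qquad f(y)+|f'(y)|\le\frac{C}{1+y^2}\qquad (y\ne0)\ .
\label{class}
\end{equation}
We say that $f$ has a single peak if it is monotone on each side of $0$. The choice (\ref{laplace}) is $f=e^{-|y|}$. We also assume that
\begin{equation}
\beta=1-\sigma c_5^2>0\ ,
\end{equation}
which allows any $c_5$ for $\sigma=-1$ and any $c_5<1$ for $\sigma=+1$. In \cite{L97}, $\beta=2$.

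The potentials $\vec a=0$, $a^5=c_5a^0$, with $a^0$ a function of $R$ and $s$, satisfy the Lorenz condition. We write
\begin{equation}
W=e_0a^0=-\frac{k}{R}\,F(y,\rho)\ .
\end{equation}
The constant $k$ is proportional to the product of the charges and is positive for attraction. It is independent of $\lambda$, because $e_0=\lambda e$. Equation (\ref{wave}) becomes
\begin{equation}
F_{\rho\rho}=(1-\sigma c_5^{-2})\,F_{yy}\ ,\qquad F(y,0)=f(y)\ .
\label{Feq}
\end{equation}
For $\sigma=-1$ this is hyperbolic, and is solved by
\begin{equation}
F=\zeta\,f(y-n\rho)+(1-\zeta)\,f(y+n\rho)\ ,\qquad 0\le\zeta\le1\ ,
\label{hyp}
\end{equation}
with $n^2=1+c_5^{-2}$. The principal value solution has $\zeta=\frac12$. For $\sigma=+1$ the equation is elliptic, and its bounded solution is
\begin{equation}
F=\int dy'\,P_{\nu\rho}(y-y')f(y')\ ,\qquad
P_r(y)=\frac{r}{\pi(y^2+r^2)}\ ,\qquad \nu^2=c_5^{-2}-1\ .
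\label{ell}
\end{equation}
These two types of field correspond to those found for a sharp source in \cite{AH}.

Keeping only the Maxwell term of the Green's function \cite{green} gives (\ref{hyp}) with $n=1$. This does not solve (\ref{Feq}), but it is the potential used in \cite{L97}, with $\zeta=\frac12$, and in \cite{speeds,ensemble}, with $\zeta=1$. We therefore allow every $n\ge1$ in (\ref{hyp}), so that the results cover the exact and the truncated fields. In the elliptic case we put $n=1$ wherever $n$ appears.

We need the following properties of $F$.
\begin{itemize}
\item[(a)] $F$ extends analytically to a neighborhood of each point $(y,0)$ with $y\ne0$.
\item[(b)] $0<F\le f(0)$, $\ |F_y|\le C$, and $|F_\rho|\le C(1+|\ln\rho|)$.
\item[(c)] If $|y|\ge1$ and $\rho\le|y|/2n$, then $F+|\rho F_\rho|\le C/|y|$ and $|F_y|\le C/y^2$.
\item[(d)] $|F_y|+|F_\rho|$ is at most $C\sum_\pm(1+|y\pm n\rho|)^{-1}$ for (\ref{hyp}), and at most $C/\rho$ for (\ref{ell}).
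\end{itemize}
For (\ref{hyp}) they follow directly from the assumptions on $f$. For (\ref{ell}), the function $F-{\rm Re}\,f(y+i\nu\rho)$ is locally harmonic in $(y,\nu\rho)$ and vanishes at $\rho=0$, so reflection gives (a). The inequalities
\begin{equation}
|\partial_rP_r|\ ,\ |\partial_yP_r|\ \le\ \frac{P_r}{r}=\frac{1}{\pi(y^2+r^2)}
\label{poisson}
\end{equation}
give (d), and also $|\rho F_\rho|\le F$. The first two parts of (b) hold because $P_r$ is a probability density. The third follows from (\ref{poisson}), since $\int\partial_rP_r\,dy=0$ and $|f(y')-f(y)|\le C\min(1,|y'-y|)$.

For (c), $f\le CP_1$ implies $F\le CP_{1+\nu\rho}(y)\le C/|y|$. To bound $F_y$, split $f(y')$ with a smooth cutoff which equals 1 for $|y'-y|\le|y|/4$ and vanishes for $|y'-y|\ge|y|/2$. The near part has derivative $O(y^{-2})$. On the support of the far part, $|\partial_yP_r|\le C/y^2$ by (\ref{poisson}), and $f$ is integrable.

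We now turn to the test event, with velocity $\vec v=\dot{\vec x}$ and speed $v=|\vec v|$. Up to a total derivative, (\ref{lag}) is
\begin{equation}
\mathcal{L}=\tfrac12(v^2-\dot s^2)-(\dot s+\beta)W\ .
\end{equation}
The momentum conjugate to $s$ is $-p$, where $p=\dot s+W$, and $E=\dot t+W=1+p$ is the energy of the event. The equations of motion are
\begin{equation}
\dot{\vec v}=-w\nabla W\ ,\qquad \dot s=p-W\ ,\qquad \dot p=w\,\partial_sW\ ,
\qquad w=\beta+p-W\ .
\label{eom}
\end{equation}
They conserve the angular momentum $L=|\vec x\times\vec v|$ and the Hamiltonian
\begin{equation}
H=\cE-\tfrac12p^2\ ,\qquad \cE=\tfrac12v^2+(\beta+p)W-\tfrac12W^2\ .
\label{ham}
\end{equation}
The mass is given by
\begin{equation}
m^2=(1+p-W)^2-v^2=1+2p-2H+2(\beta-1)W\ .
\label{m2}
\end{equation}

If $f$ has a corner, the force derived from (\ref{hyp}) jumps on $s=\pm nR$. Solutions are then taken in Filippov's sense \cite{Fil}, with $f'(0)$ allowed any value between its one-sided limits. At almost every instant spent on such a surface the motion is tangent to it, so $H$ is still conserved. Our estimates apply to every such solution.

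Throughout, the values of $(\vec x,\vec v,y,p)$ at $\tau=0$ are held fixed as $\eps\to0$. The initial offset $y_0=0$ describes synchronized events. The constants $C$, and the meaning of small $\eps$, may depend on these data and on the parameters of the field.

Setting $\eps=0$ freezes $y$ and $p$, and gives $W=-g/R$. With
\begin{equation}
g=kf(y)\ ,\qquad \mu=(\beta+p)\,g\ ,\qquad \Lambda=\sqrt{L^2-g^2}\ ,
\end{equation}
the frozen Hamiltonian is
\begin{equation}
H_0=\cE_0-\tfrac12p^2\ ,\qquad
\cE_0=\tfrac12\dot R^2+\frac{\Lambda^2}{2R^2}-\frac{\mu}{R}\ .
\label{frozen}
\end{equation}
This is Sommerfeld's relativistic Kepler problem. Indeed, $w$ is the $\tau$-derivative of $t-\sigma c_5^2\tau$, and with that time coordinate the frozen equations $\dot{\vec v}=-w\nabla W$, $\dot w=-\vec v\cdot\nabla W$ are the usual Lorentz equations in a Coulomb field. At low velocity the Coulomb constant is $\beta g$.

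\section{Scattering}

Consider data with $L>|g|$ and $\cE_0=\frac12u^2$, $u>0$. Let $\vec x_c$, $\vec v_c$ be the frozen solution. Its deflection toward the source is
\begin{equation}
\vartheta=\frac{L}{\Lambda}\left(\pi+2\arctan\frac{\mu}{u\Lambda}\right)-\pi\ ,
\label{angle}
\end{equation}
which reduces to Rutherford's formula at low velocity. In the hyperbolic case we assume $|p_0|\ne nu$. This holds for every future-directed incoming event with $m=1$, since then $p_0>0$ and $u^2=p_0^2+2p_0$. In the elliptic case we assume $y_0\ne0$.

We treat $\tau\ge0$; negative $\tau$ is handled in the same way. The frozen orbit has $|\vec x_c|=u\tau+O(\ln(2+\tau))$, and $|\vec x_c|\ge2r_0(1+\tau)$ for some $r_0>0$. Define
\begin{equation}
d(\tau)=\sup_{[0,\tau]}\left(|\vec v-\vec v_c|+|p-p_0|\right)\ ,
\end{equation}
and work on the interval where $d\le\eta$, for a small fixed $\eta\le r_0$. There $|\vec x-\vec x_c|\le\tau d$, so $R\ge r_0(1+\tau)$. Integrating $\dot s=p-W$ gives
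\begin{equation}
y-y_0=\eps\tau\,(p_0+O(\eta))+O(\eps\ln(2+\tau))\ ,\qquad
\rho=\eps\tau\,(u+O(\eta))+O(\eps\ln(2+\tau))\ .
\end{equation}
In the hyperbolic case, $1+|y\pm n\rho|\ge(1+\eps\tau)/C$ once $\eta$ is small. In the elliptic case $|y-y_0|\le C\rho$, so (a) applies when $\rho$ is small and (d) applies otherwise. In both cases, along the orbit,
\begin{equation}
|F_y|+|F_\rho|\le\frac{C}{1+\eps\tau}\ ,\qquad
|F-f(y_0)|\le\frac{C\eps(1+\tau)}{1+\eps\tau}\ .
\label{along}
\end{equation}
Since $\partial_RW=kF/R^2-\eps kF_\rho/R$ and $\partial_sW=-\eps kF_y/R$, subtracting the frozen equations from (\ref{eom}) yields
\begin{equation}
|\dot{\vec v}-\dot{\vec v}_c|+|\dot p|\le
\frac{C\,d(\tau)}{(1+\tau)^2}+\frac{C\eps}{(1+\tau)(1+\eps\tau)}\ .
\label{gron}
\end{equation}
The last term has integral $C\eps\ln(1/\eps)/(1-\eps)$ over $[0,\infty)$. Gronwall's inequality gives $d\le C\eps\ln(1/\eps)$. For small $\eps$ this is less than $\eta$, so the estimate holds for all $\tau$. The right side of (\ref{gron}) is integrable, and hence $\vec v$ and $p$ have limits.

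By (\ref{m2}), the total change of $m^2$ is twice that of $p$, and
\begin{equation}
\Delta p=-\eps k\int_{-\infty}^{\infty}d\tau\ \frac{wF_y}{R}\ .
\end{equation}
Suppose $y_0\ne0$. The range $|\tau|>1/\eps$ contributes $O(\eps)$, by (\ref{along}). On the remaining range, (a) and (b) give $F_y=f'(y_0)+O(\eps(1+|\tau|))$. There we also have $w=\beta+p_0+O(\eps\ln(1/\eps))+O(1/R)$ and $\int d\tau/R=(2/u)\ln(1/\eps)+O(1)$. Each error contributes $O(\eps)$ to $\Delta p$. We have proved the following.

{\it For the data above and small $\eps$, the motion exists for all $\tau$, and
\begin{equation}
\sup_{\tau}\left(|\vec v-\vec v_c|+|p-p_0|\right)\le C\eps\ln(1/\eps)\ .
\label{scat}
\end{equation}
The deflection is given by (\ref{angle}) to the same accuracy. If $y_0\neq0$, then
\begin{equation}
\Delta m^2=2\,\Delta E=-\frac{4(\beta+p_0)\,kf'(y_0)}{u}\ \frac{\ln\lambda}{\lambda}+O(1/\lambda)\ .
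\label{shift}
\end{equation}}
For the exponential distribution $f'(y_0)\ne0$ at every nonzero offset, so the rate in (\ref{scat}) cannot be improved.

\section{Ionization of Bound Orbits}

A scattered event leaves the source before its offset has changed appreciably. A bound event stays, and the change accumulates. Let $k>0$, and define the binding energy $B$ and the quantity $q$ by
\begin{equation}
B=-\cE_0\ ,\qquad q^2=-2H_0=p^2+2B\ .
\end{equation}
We call initial data {\it bound} if
\begin{equation}
B>0\ ,\qquad L>kf(0)\ ,\qquad q<\beta\ .
\label{bounddata}
\end{equation}
The second condition excludes the relativistic fall to the center. The third ensures $\beta+p>0$, and is mild, since $q$ is of the order of the orbital speed for a slow event with $m=1$. From now on $q$ denotes the initial value.

The radial motion (\ref{frozen}) is that of a Kepler orbit with angular momentum $\Lambda$. Its action $I\ge0$, frequency $\omega$, and time averages are
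\begin{equation}
I=N-\Lambda\ ,\quad N=\frac{\mu}{\sqrt{2B}}\ ,\quad
\omega=\frac{\mu^2}{N^3}\ ,\quad
\Big\langle\frac1R\Big\rangle=\frac{\mu}{N^2}\ ,\quad
\Big\langle\frac1{R^2}\Big\rangle=\frac{\mu^2}{N^3\Lambda}\ .
\label{kepler}
\end{equation}
In terms of the action, $H_0$ is
\begin{equation}
\cH(I,y,p)=-\tfrac12\left[p^2+(\beta+p)^2z^2\right]\ ,\qquad
z(I,y)=\frac{g}{I+\sqrt{L^2-g^2}}\ ,
\label{avham}
\end{equation}
and $2B=(\beta+p)^2z^2$. Let $\theta=\eps\tau$. To leading order in $\eps$, equations (\ref{eom}) give
\begin{equation}
\frac{dy}{d\theta}=p+\frac gR\ ,\qquad
\frac{dp}{d\theta}=-\frac{kf'(y)}{R}\Big(\beta+p+\frac gR\Big)\ .
\label{unav}
\end{equation}
Averaging with (\ref{kepler}), we obtain
\begin{equation}
\frac{dy}{d\theta}=p+(\beta+p)z^2=-\frac{\partial\cH}{\partial p}\ ,\qquad
\frac{dp}{d\theta}=-2B\,\frac{f'}{f}\Big(1+\frac{g^2}{N\Lambda}\Big)=\frac{\partial\cH}{\partial y}\ .
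\label{slow}
\end{equation}
We first solve this system at constant $I$, and then show that it governs the true motion.

On the level $\cH=-q^2/2$, expansion of the square gives the identity
\begin{equation}
\left[p+(\beta+p)z^2\right]^2=q^2-(\beta^2-q^2)z^2\ .
\label{identity}
\end{equation}
Using it, and differentiating the first of (\ref{slow}), we find
\begin{equation}
\Big(\frac{dy}{d\theta}\Big)^2+(\beta^2-q^2)z^2=q^2\ ,\qquad
\frac{d^2y}{d\theta^2}=-(\beta^2-q^2)\,z\,\partial_yz\ .
\label{newton}
\end{equation}
No low velocity approximation has been made. The offset moves as a Newtonian particle in a potential which increases with $f(y)$. It is therefore repelled from the peak of the distribution.

The region accessible to $y$ is $\{f\le f_*\}$, where $f_*=f_*(I)$ solves
\begin{equation}
I=\frac{\sqrt{\beta^2-q^2}}{q}\;kf_*-\sqrt{L^2-k^2f_*^2}\ ,
\label{fstar}
\end{equation}
and $f_*=\infty$ if there is no solution with $kf_*<L$. Where finite, $f_*$ increases strictly with $I$ and with $q$.

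We call the data {\it exceptional} if $f_*$ equals $f(0)$ or a critical value of $f$. These levels are countable and can accumulate only at $0$ and $f(0)$. At fixed $L$, $I$, and $y$, the quantity $q^2$ is a nonconstant quadratic in $p$, so exceptional data have measure zero.

For all other data, consider the component of $\{f\le f_*\}$ which contains $y_0$. If it is bounded, $y(\theta)$ is periodic, and we call the data {\it trapped}. If it is unbounded, we call the data {\it escaping}. In that case $y$ turns at most once, and as $\theta\to\infty$,
\begin{equation}
y\to\pm\infty\ ,\qquad g\to0\ ,\qquad p\to\pm q\ .
\label{escape}
\end{equation}
A profile with a single peak has no trapped data.

To justify the averaging, fix non-exceptional data and $\theta_1>0$. Let $K$ be the set of states for which $|H_0+q^2/2|\le\eta$ and $(y,p)$ lies within $\eta$ of the arc described by (\ref{slow}) for $0\le\theta\le\theta_1$. For small $\eta$, $K$ is compact and consists of periodic frozen radial motions, with the smooth period $T=2\pi/\omega$. Circular orbits are included. By (b), both $H-H_0$ and the difference between the true and frozen equations for $(R,\dot R,g,p)$ are $O(\eps\ln(1/\eps))$ on $K$.

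Let $\Psi$ be the frozen flow. For a smooth function $h(R,\dot R,g,p)$, the function
\begin{equation}
\chi=\frac1T\int_0^T d\tau'\ \tau'\,h\circ\Psi_{\tau'}
\end{equation}
is smooth, and integration by parts shows that its derivative along $\Psi$ is $h-\langle h\rangle$. Along the true motion, it follows that
\begin{equation}
\eps\int d\tau\,\bigl(h-\langle h\rangle\bigr)=O(\eps\ln(1/\eps))
\label{aver}
\end{equation}
over any interval of length at most $\theta_1/\eps$ spent in $K$. This applies to the right side of the first equation in (\ref{unav}), which holds with error $O(\eps\ln(1/\eps))$. Where $y$ stays away from $0$, the function $h$ may also depend smoothly on $y$. There (\ref{aver}) applies to the second equation as well, which holds with error $O(\eps)$ by (a).

The functions $y(\theta)$ and $p(\theta)$, stopped on leaving $K$, are uniformly Lipschitz. Every sequence $\eps\to0$ thus has a uniformly convergent subsequence. In the limit $\cH=-q^2/2$, which determines $I$ as a Lipschitz function of $\theta$. The limit satisfies the first of (\ref{slow}) everywhere, and the second wherever $y\ne0$. Differentiating $\cH$ then gives $\omega\,dI/d\theta=0$ for $y\neq0$.

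If the limit meets $y=0$, its velocity there is nonzero, by (\ref{identity}) and $f_*\ne f(0)$. It crosses at an isolated instant, and $I$ keeps its value by continuity. The limit is therefore the solution of (\ref{slow}) with constant $I$. It follows that for small $\eps$ the motion does not leave $K$ before $\theta_1$, and that $(y,p,I)$ converges uniformly to the averaged motion on $[0,\theta_1]$.

Averaging cannot describe the final escape, since the orbital period diverges as $g\to0$. We treat that stage directly. Take escaping data and a small $\delta>0$. We always have $1/R\le v/L$, and inserting this in $\cE_0<0$ gives $v<2\mu L/\Lambda^2$, which tends to zero with $g$. By (\ref{escape}) we can choose $\theta_1$ so that, for all small $\eps$, the true state at $\tau_1=\theta_1/\eps$ satisfies
\begin{equation}
\pm y\ge1/\delta\ ,\qquad |p\mp q|\le\delta\ ,\qquad v\le\delta\ ,\qquad \rho\le\delta\ .
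\end{equation}
Continue the motion as long as
\begin{equation}
|p\mp q|\le q/2\ ,\qquad v\le q/8n\ .
\label{boot}
\end{equation}
Since $|W|\le kf(0)v/L\le v$, we have $\pm\dot y\ge\eps q/4$ and $|\dot\rho|\le|\dot y|/2n$. The orbit thus remains in the region of property (c). With constants independent of $\delta$ and $\eps$,
\begin{equation}
|W|+|R\,\partial_RW|\le\frac{Cv}{|y|}\le C\delta v\ ,\qquad
|\dot p|\le\frac{C\eps v}{y^2}\le Cv\,\frac{|\dot y|}{y^2}\ .
\label{tail}
\end{equation}
The first bound gives $|\cE-\frac12v^2|\le C\delta v$. Hence
\begin{equation}
G=\sqrt{\max(\cE,0)+\delta^2}
\end{equation}
satisfies $v\le CG$ and $G(\tau_1)\le C\delta$. Conservation of $H$ gives $\dot\cE=p\dot p$, so that $|\dot G|\le C|\dot y|/y^2$. Integration from $|y|\ge1/\delta$ yields $G\le C\delta$, and then $v\le C\delta$ and $|p\mp q|\le C\delta$. For small $\delta$ these bounds are stronger than (\ref{boot}), which therefore holds for all $\tau\ge\tau_1$.

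By (\ref{tail}), $p$ and $\cE$ converge and $W\to0$, so $v$ has a limit $v_\infty\le C\delta$. If $v_\infty=0$, then $R\ge L/v\to\infty$. Otherwise
\begin{equation}
\frac{d^2}{d\tau^2}\frac{R^2}{2}=v^2-wR\,\partial_RW\longrightarrow v_\infty^2>0\ ,
\end{equation}
and again $R\to\infty$. Since $\delta$ was arbitrary, we have the following result.

{\it For escaping data and all sufficiently large $\lambda$, the event is ionized: $R\to\infty$ as $\tau\to\infty$. The binding is lost on the time scale $\lambda$, according to (\ref{newton}). As $\lambda\to\infty$, the final speed tends to $0$ and the final value of $m^2$ tends to $(1\pm q)^2$. If $f$ has a single peak, this applies to almost all bound data.}

Thus a large $\lambda$ delays the change of mass, but does not make it small.

For $f=e^{-|y|}$ these statements can be made explicit. The second of (\ref{slow}) shows that the averaged energy of every bound orbit drifts at the rate
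\begin{equation}
\left|\frac{dE}{d\tau}\right|=\frac{2B}{\lambda}\Big(1+\frac{g^2}{N\Lambda}\Big)\ \ge\ \frac{2B}{\lambda}\ .
\label{drift}
\end{equation}
At low velocity, $z\simeq g/(I+L)$. An event with $m=1$ starts with $dy/d\theta=O(q^2)$ and $q\simeq\sqrt{2B_0}$, which is its root mean square speed. To leading order, (\ref{newton}) then integrates to $|y|=|y_0|+\ln\cosh q\theta$. The semi-major axis $A=N^2/\mu$, the binding energy, and the mass are
\begin{equation}
A\simeq A_0\cosh\frac{q\tau}{\lambda}\ ,\qquad
B\simeq\frac{B_0}{\cosh^2(q\tau/\lambda)}\ ,\qquad
m\simeq1\pm q\tanh\frac{q\tau}{\lambda}\ .
\label{cosh}
\end{equation}
For the first Bohr orbit $q=1/137$, and the radius doubles in a time $180\,\lambda$. This is $0.2$ milliseconds for $\lambda=10^{-6}$ seconds, and three weeks for $\lambda=10^4$ seconds.

A different initial synchronization does not avoid the effect. Since $-\ln g=|y|-\ln k$, equation (\ref{newton}) gives
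\begin{equation}
-\frac{d^2\ln g}{d\theta^2}\ \ge\ (\beta^2-q^2)z^2\ \ge\ 2B\,\frac{\beta-q}{\beta+q}\ ,
\end{equation}
and a passage through $y=0$ only adds a positive delta function on the left. A function whose second derivative is at least $b$ on an interval of length $D$ varies there by at least $bD^2/8$. Hence, in the averaged motion, the coupling can stay within a factor of two, with $B\ge B_1$, only for a time
\begin{equation}
\Delta\tau\le2\lambda\,\sqrt{\frac{\ln2}{B_1}\;\frac{\beta+q}{\beta-q}}\ .
\label{life}
\end{equation}
For an electron with $B_1=3.4$ eV, a quarter of the hydrogen binding energy, and $q\ll\beta$, the right side is about $650\,\lambda$. Requiring the orbit to last for the age of the Earth, $1.4\times10^{17}$ seconds, gives the estimate
\begin{equation}
\lambda\gtrsim2\times10^{14}\ \mbox{seconds}\ .
\label{estimate}
\end{equation}

\section{Distributions of Events That Bind}

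If $f$ does not have a single peak, it has a local minimum. Choose $y_0$ at the minimum and a non-critical level $f_*$ slightly above $f(y_0)$. For any $I\ge0$ and $L>kf(0)$, equation (\ref{fstar}) determines $q<\beta$, and (\ref{identity}) determines $p_0$. Trapped data therefore exist, and they form an open set. We also consider {\it resting} data, for which $y_0$ is a local minimum and $p_0+(\beta+p_0)z^2=0$. These are equilibria of (\ref{slow}).

Averaging shows confinement only for times of order $\lambda$. Over longer times $I$ might grow, raising $f_*$ until the offset leaves the well. We exclude this by constructing an invariant barrier, following Arnold \cite{Arnold}. The method requires a twist condition, which we now prove for every admissible profile.

Fix trapped or resting data, with action $I_0$. Raise the level $\ell$ from $f_*(I_0)$, and follow the component of $\{f\le\ell\}$ containing $y_0$. It is an interval with $f'\ne0$ at its ends, until a first level $\ell_1$ at which an end reaches a critical point. Such a level exists because $f\to0$ at infinity, and $\ell_1<f(0)$ by (\ref{class}). The limiting closed interval $J$ does not contain $0$. By (a), over $J$ we have $H=H_0+\eps H_1$, with $H_1$ analytic in all variables including $\eps$.

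By (\ref{fstar}), there is a finite $I^*>I_0$ with $f_*(I^*)=\ell_1$. For $I_0<I<I^*$, the averaged orbit in $J$ on the level $\cH=-q^2/2$ is closed. Define
\begin{equation}
\Theta(I)=\oint\omega\,d\theta\ ,
\end{equation}
so that the radial phase advances by about $\Theta/\eps$ in one oscillation of the offset. The function $\Theta$ is analytic, since these orbits belong to an analytic family of vector fields and cross a section transversally.

The frequency $\omega$ is bounded below. The period of the offset,
\begin{equation}
2\int\frac{dy}{\sqrt{q^2-(\beta^2-q^2)z^2}}\ ,
\end{equation}
diverges as $I\to I^*$. This follows from Fatou's lemma, because the limiting radicand has a multiple zero at an end of $J$. Thus $\Theta\to\infty$, so $\Theta$ is not constant and the zeros of $\Theta'$ are isolated. We may choose $I_1>I_0$, as close to $I_0$ as we wish, with
\begin{equation}
\Theta'(I_1)\ne0\ .
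\label{twist}
\end{equation}

We use two published results. The first is the elimination of the fast phase \cite{Nei}, \cite[Sec.~6.4]{AKN}. Consider an analytic Hamiltonian $H_0+\eps H_1$ with one fast and one slow degree of freedom, on a compact set of closed frozen orbits with $I>0$ and $\omega>0$. For any integer $r$ there are analytic canonical variables, differing by $O(\eps)$ from the frozen action, angle, and slow variables $(I,\psi,y,p)$, in which
\begin{equation}
H=\cH(I,y,p)+\eps\cH_1(I,y,p,\eps)+O(\eps^r)\ .
\label{normal}
\end{equation}
The bounds hold on a complex neighborhood independent of $\eps$.

The second is Moser's twist theorem \cite{Moser}. Consider a real-analytic perturbation of the map $(\xi,\psi)\mapsto(\xi,\psi+\psi_0+\gamma\xi)$, $\gamma\ne0$, on the annulus $|\xi|\le1$. Suppose that every closed curve around the annulus meets its image. If the perturbation is small enough on a fixed complex neighborhood, there is an invariant curve around the annulus. The required smallness does not depend on $\psi_0$.

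At fixed $L$, our system has the two degrees of freedom $R$ and $s$. On the energy surface of the given orbit, $H=-q^2/2+O(\eps)$, take a thin shell $|I-I_1|\le\eta$ over $J$, with $\eta<\min(I_1-I_0,I^*-I_1)$. Apply (\ref{normal}) there with $r=4$, and consider the return map to the section $y=y_0$, $\dot y>0$, in the new variables.

The return time is $O(1/\eps)$. During it, the remainder in (\ref{normal}) changes $I$, $y$, and $p$ by $O(\eps^3)$, and hence changes $\psi$ and the return time by $O(\eps^2)$. The map is
\begin{equation}
I\mapsto I+O(\eps^3)\ ,\qquad \psi\mapsto\psi+\eps^{-1}\Theta_\eps(I)+O(\eps^2)\ ,
\end{equation}
where $\Theta_\eps=\Theta+O(\eps)$ is analytic. Putting $I=I_1+\eps\xi$, we obtain
\begin{equation}
\xi\mapsto\xi+O(\eps^2)\ ,\qquad
\psi\mapsto\psi+\eps^{-1}\Theta_\eps(I_1)+\Theta'(I_1)\,\xi+O(\eps)\ .
\end{equation}
These estimates hold on a fixed complex neighborhood of $|\xi|\le1$, since ${\rm Im}\,\psi$ changes during a return by $O(|{\rm Im}\,\xi|)+O(\eps)$.

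The return map of a Hamiltonian flow preserves $\oint I\,d\psi$ on closed curves around the annulus, so each such curve meets its image. By (\ref{twist}) and Moser's theorem, there is an invariant curve for every small $\eps$, and the map preserves each side of it. An orbit crossing the shell would return repeatedly to the section, and would have successive returns on opposite sides of the curve. No orbit can therefore cross the shell.

Consequently $I<I_1+\eta+O(\eps)$ as long as the orbit is bound and $y\in J$. Conservation of $H$ and the identity (\ref{identity}) then give
\begin{equation}
f(y)\le f_*(I_1+\eta)+O(\eps)<\ell_1\ ,\qquad |p|\le q+O(\eps)<\beta\ .
\label{confine}
\end{equation}
The first inequality keeps $y$ away from the ends of $J$. The second, with the bound on $I$, keeps $B=\mu^2/2N^2$ away from zero, and so keeps $R$ between two positive constants. The orbit stays in a compact subset of the region where these estimates apply, and they hold for all time.

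For trapped data with $I_0>0$, the function $\Theta$ is analytic across $I_0$, and a second barrier can be placed just below $I_0$. If $I_0=0$, none is needed.

For resting data, $f_*(I_0)=f(y_0)$ is the strict minimum of $f$ on $J$. Hence (\ref{confine}) keeps $y$ arbitrarily close to $y_0$ when $I_1+\eta$ is close to $I_0$. The inequality $f(y_0)\le f(y)\le f_*(I)+O(\eps)$ gives $I\ge I_0-O(\eps)$. The right side of (\ref{identity}) is then small, which keeps $p$ close to $p_0$. We conclude the following.

{\it Trapped data exist if and only if $f$ does not have a single peak. For trapped or resting data, any $\delta>0$, and all sufficiently large $\lambda$, the distance $R$ stays between two positive constants, the offset stays in its well, and $|I-I_0|<\delta$, for $-\infty<\tau<\infty$. For resting data, the coupling $g$ and the energy $E$ also stay within $\delta$ of their initial values for all time.}

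In the last case the Coulomb orbit keeps its size and shape forever, to any prescribed accuracy.

It remains to find a distribution of this kind which arises from a local action. As in \cite{kinetic}, a kernel $Q(\lambda\kappa)$ in the kinetic term of the field produces the distribution whose Fourier transform is $1/Q(\lambda\kappa)$. The action is local when $Q$ is an even polynomial. We require $Q(0)=1$, and $Q>0$ on the real axis, so that the kernel reverses the sign of no mode. Take
\begin{equation}
Q(\kappa)=\frac{1}{25}\,(1+\kappa^2)(25-6\kappa^2+\kappa^4)\ ,
\label{kernel}
\end{equation}
whose zeros are $\pm i$ and $\pm2\pm i$. Summing residues,
\begin{equation}
f(y)=\frac1\pi\int d\kappa\,\frac{e^{i\kappa y}}{Q(\kappa)}
=\frac{5}{32}\,e^{-|y|}\left(5+\cos2y+3\sin2|y|\right)\ .
\label{newf}
\end{equation}
This is positive, since $\sqrt{10}<5$. For $y>0$,
\begin{equation}
f'(y)=-\frac{25}{16}\,e^{-y}\,\sin y\,(\sin y+\cos y)\ .
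\end{equation}
The maxima lie at $|y|=0,\pi,2\pi,\ldots$, with heights $\frac{15}{16}e^{-|y|}$, so (\ref{class}) holds. The first minimum is at $y=3\pi/4$, and its barrier has relative height
\begin{equation}
f(\pi)/f(3\pi/4)=3e^{-\pi/4}\simeq1.37\ .
\end{equation}
A slow event with $m=1$ has $f_*=f(y_0)(1+O(q^2))$, so generic data of this kind starting inside the well are trapped. The charge may be normalized so that $\beta kf(3\pi/4)$ is the observed Coulomb constant. The Maxwell current is unchanged, and the cut-off on the photon mass now falls as $\kappa^{-6}$ in place of $\kappa^{-2}$.

No kernel of lower degree will serve. If $Q$ has degree two or four and only imaginary zeros, then $f$ is a two-sided exponential or a convolution of two of them. It is then log-concave, and has a single peak. Otherwise $Q$ has the four zeros $\pm b_1\pm ib_2$ with $b_1,b_2>0$. Then $f$ is $e^{-b_2|y|}$ times a sinusoid in $b_1|y|$, and takes negative values.

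\section{Summary and Conclusions}

The agreement with Coulomb scattering observed numerically in \cite{L97} holds uniformly in time, with the sharp error (\ref{scat}) and the mass shift (\ref{shift}). It does not extend to bound motion. The offset $t-\tau$ has negative kinetic energy, and is driven toward smaller values of the distribution. For the exponential distribution this leads to the expansion (\ref{cosh}) and finally to ionization. Within the model, the persistence of atoms then raises the estimate of $\lambda$ from $10^4$ to $10^{14}$ seconds.

The same mechanism provides a remedy. Apart from a set of measure zero, each bound initial condition is either ionized or bound forever when $\lambda$ is large, and (\ref{fstar}) decides which. The second alternative occurs on an open set exactly when the distribution has a local minimum. With the kernel (\ref{kernel}), how large $\lambda$ must be depends on the orbit and the field, but not on how long the orbit is required to last.

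These results concern a classical test event and a fixed source. They do not include radiation, recoil, quantum effects, or the mass-restoring self-interaction proposed in \cite{speeds}. The thresholds on $\lambda$ in the proofs are not explicit, and (\ref{estimate}) is a physical estimate obtained by applying the limiting motion to a Bohr orbit. Finally, we have shown that an event placed in a well remains there, but not how it is captured. Since the coupling depends on the offset, a mechanism of capture would be needed to explain why all bound electrons show the same charge.

\end{document}
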